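\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\def\RR{{\mathbb R}}\def\ZZ{{\mathbb Z}}
\def\cF{{\mathcal F}}\def\cJ{{\mathcal J}}
\def\Wi{\widetilde}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A short classification of expanding attractors on the figure eight knot exterior and of non-transitive Anosov flows on the Franks--Williams manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Yang and Yu proved that the figure eight knot exterior supports only one expanding attractor, and that the Franks--Williams manifold carries only one non-transitive Anosov flow. We give a shorter proof of both theorems. A commutation argument in the fundamental group of a torus bundle replaces the construction and analysis of taut foliations. Explicit coordinates on the entrance torus then classify both the attractor and its gluings. The proof covers every manifold made of two figure eight knot exteriors.
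\end{abstract}

\section{Introduction}

Anosov flows have been classified on only a few families of $3$-manifolds. Early examples are the theorems of Plante \cite{Pl2} for torus bundles, of Ghys \cite{Gh} for circle bundles, and of Barbot \cite{Bar} for certain graph manifolds. The flows in these theorems are transitive. So are the flows in the uniqueness theorems for gluings of B\'eguin--Yu \cite{BY} and Barthelm\'e--Paulet \cite{BP}.

The first non-transitive example is due to Franks and Williams \cite{FW}. Yang and Yu \cite{YY} showed that its underlying manifold carries no other, by first classifying the expanding attractors on the figure eight knot exterior. That classification is also an ingredient in Yu's work on Dehn surgeries on the knot \cite{Yu}. This paper gives a simpler proof of the theorems of Yang and Yu.

\subsection{Main results}

Two flows are \emph{equivalent} if a homeomorphism takes the oriented orbits of one to those of the other. A compact $3$-manifold \emph{supports an expanding attractor} $\Lambda$ if it carries a smooth flow, pointing inwards along the boundary, whose maximal invariant set $\Lambda$ is transitive, hyperbolic and two-dimensional, with two-dimensional weak unstable manifolds.

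Let $N_0$ be the figure eight knot exterior. Its Dehn filling along the longitude is the mapping torus $W_0$ of
$$A=\begin{pmatrix}2&1\\1&1\end{pmatrix}.$$
A DA (derived from Anosov) bifurcation of the suspension flow makes the orbit of the origin repelling. Deleting a neighborhood of this orbit leaves the \emph{DA flow} on $N_0$. The Franks--Williams flow lives on the double $M_0$ of $N_0$, and is glued from the DA flow and its time reversal.

\begin{theorem}[Yang--Yu]\label{t.ano}
All non-transitive Anosov flows on $M_0$ are equivalent to the Franks--Williams flow.
\end{theorem}

\begin{theorem}[Yang--Yu]\label{t.exp}
If $N_0$ supports an expanding attractor, the corresponding flow is equivalent to the DA flow.
\end{theorem}

The proof has three steps.
\begin{enumerate}
\item The attractor is an essential lamination of $W_0$. If a closed orbit were homotopic into the fiber, its conjugates would generate a copy of $\ZZ^2$ acting on a line of leaves with a bounded orbit. The supremum of this orbit would be a leaf with non-cyclic stabilizer. So there is no such closed orbit, and a global section exists.
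\item Two explicit functions $U,V$ identify $\partial N_0$ with the Hopf torus $(\RR^2\setminus\{0\})/(x\sim\lambda x)$, foliated by vertical lines. Homeomorphisms preserving each oriented line extend to equivalences.
\item For an Anosov flow, the attractor and the repeller each provide a function $U$ on the universal cover of the separating torus. Matching these two functions gives the equivalence.
\end{enumerate}

Several ideas come from \cite{YY}: filling to $W_0$, the obstruction given by the lens space $L(5,2)$, the use of shadowing and Fuller's theorem, and the definition of a boundary map by intersecting leaves. The cycle argument in Section \ref{ss.sec} follows Fried \cite{Fri}. The functions $U,S$ of Section \ref{ss.ret} are Franks' semiconjugacy \cite{Fra}, and descriptions of its fibers like Lemma \ref{l.strip} go back to Grines \cite{Gr}. Using a normal abelian subgroup to constrain a leaf space is in the spirit of Plante \cite{Pl1,Pl2}.

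The simplification lies in Proposition \ref{p.key} and in the use of the coordinates $(U,V)$. We need no extension of the attractor to a foliation, no general position theorem for surfaces, no pseudo-Anosov model for surface attractors, and no normal form for transverse Reeb foliations. The theorem of Gabai and Oertel takes the place of Novikov's. Beyond basic hyperbolic dynamics and standard facts on the knot, we use only the four general theorems stated in Section \ref{s.pre}.

\subsection{Generalizations}

The same argument handles all gluings of two copies of $N_0$. Theorem \ref{t.ano} is a special case of the following statement.

\begin{theorem}[{\cite[Theorem 1.4]{YY}}]\label{t.gen}
Let $M$ be obtained by gluing two copies of $N_0$ along their boundaries.
\begin{enumerate}
\item If the two meridians have the same slope, any two non-transitive Anosov flows on $M$ are equivalent.
\item If not, $M$ has no non-transitive Anosov flow.
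\end{enumerate}
\end{theorem}

In the first case, the Franks--Williams construction supplies such a flow (see \cite[Section 6.1]{YY}). We make no claim about other punctured torus bundles, where the lens space obstruction is not available in general.

\section{Preliminaries}\label{s.pre}

\subsection{Expanding attractors}

Let $N$ be a compact connected orientable $3$-manifold, bounded by one torus $T$ and supporting an expanding attractor $\Lambda$. Stable manifolds are taken after completing the flow in the past by attaching $T\times(-\infty,0]$.

The weak unstable manifolds make $\Lambda$ a lamination by planes, annuli and M\"obius bands, without isolated leaves. Closed orbits are dense in $\Lambda$, and so is the unstable manifold of each of them. The weak stable manifolds form a foliation $\cF^s$, whose trace on $T$ is denoted by $F^s$. Every orbit outside $\Lambda$ crosses $T$ exactly once.

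\begin{theorem}[{\cite[Lemme 1.6]{BB}; \cite[Section 2 of the arXiv version]{BBY}}]\label{t.bd}
\begin{enumerate}
\item A component of $W^s(x)\setminus\Lambda$ is either a strip bounded by two orbits of $\Lambda$, or a \emph{free separatrix}, that is, a whole component of $W^s(\gamma)\setminus\gamma$ for a closed orbit $\gamma$.
\item Finitely many closed orbits $\gamma_1,\dots,\gamma_p$ have a free separatrix. Their unstable manifolds are the boundary leaves of $\Lambda$.
\item The closed leaves of $F^s$ are the traces $c_1,\dots,c_p$ of the free separatrices. Each has contracting holonomy for one of its orientations, and every half-leaf of $F^s$ is asymptotic to one of them.
\end{enumerate}
\end{theorem}

Thus $p\geq1$, and the $c_i$ are parallel essential curves. Since no leaf is isolated, $\gamma_i$ has one free and one non-free separatrix. So its multipliers are positive, $W^u(\gamma_i)$ is an annulus, and $\gamma_i$ is homotopic to $c_i$ through the free separatrix.

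Each strip is filled by compact strong stable arcs, called \emph{s-arches}. Its trace on $T$ is a non-closed leaf, which spirals to both sides of the annulus of $T\setminus\bigcup c_i$ containing it. An orbit bounding the strip tends to some $\gamma_i$ in the past, and the corresponding end of the trace spirals to $c_i$.

\subsection{Essential laminations}

Let $\Lambda$ be a lamination without compact leaves in a closed orientable $3$-manifold $W$. Let $Q$ be the completion of $W\setminus\Lambda$ for the path metric. The lamination is \emph{essential} if $Q$ is irreducible and $\partial Q$ is incompressible and end-incompressible. The last condition says that a line in $\partial Q$ which bounds a proper half-plane in $Q$ also bounds one in $\partial Q$.

A transverse arc with ends on $\Lambda$ is \emph{efficient} if none of its components in $Q$ is homotopic in $Q$, relative to its ends, into $\partial Q$.

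\begin{theorem}[{Gabai--Oertel \cite[Theorem 1]{GO}}]\label{t.GO}
The leaves of an essential lamination are $\pi_1$-injective. No efficient arc is homotopic, relative to its ends, into a leaf.
\end{theorem}

\subsection{Transverse surfaces}

\begin{theorem}[Schwartzman \cite{Sch}, Fuller \cite{Fu}]\label{t.Fu}
Consider a smooth flow on a closed manifold $W$ and a map $\theta:W\to\RR/\ZZ$. If a continuous lift of $\theta$ tends to $+\infty$ along every forward orbit, then $\theta$ is homotopic to a smooth fibration whose fibers are transverse to the flow.
\end{theorem}

\begin{theorem}[Brunella \cite{Br}]\label{t.Br}
A non-transitive Anosov flow on a closed orientable $3$-manifold has a finite family of disjoint, pairwise non-isotopic, incompressible transverse tori, disjoint from the non-wandering set, such that each complementary component contains exactly one basic set.
\end{theorem}

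\section{Dehn fillings}

Let $N$ support $\Lambda$ as above, and let $W=N\cup E$ be a Dehn filling. Extend the flow to the solid torus $E$ so that its core $\rho$ is a hyperbolic repelling orbit and all other orbits of $E$ exit into $N$. We are free to choose the direction of $\rho$. Let $n$ be the geometric intersection number of the meridian of $E$ with $c_1\cup\dots\cup c_p$.

\begin{lemma}\label{l.fill}
Suppose that $n\geq2$.
\begin{enumerate}
\item Every closed orbit of $\Lambda$ has infinite order in $\pi_1(W)$.
\item In the universal cover $\Wi W$, a weak stable leaf and a leaf of $\Wi\Lambda$ have at most one orbit in common.
\item Every leaf of $\Wi\Lambda$ is properly embedded, separates $\Wi W$ into two components, and has cyclic stabilizer.
\end{enumerate}
\end{lemma}

\begin{proof}
The interior of $Q$ is the open solid torus $E\cup(T\times[0,\infty))$, so $Q$ is irreducible. Its boundary consists of the annuli $W^u(\gamma_i)$. They are incompressible, because $c_i$ is nontrivial in $\pi_1(E)=\ZZ$.

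In the universal cover of $Q$, the curves $c_i$ lift to $n$ lines on the cylinder $\partial\Wi E$. The free separatrices match these lines bijectively with the components of $\partial\Wi Q$. A lifted s-arch joins the components belonging to two consecutive lines, and these differ since $n\geq2$. Hence no s-arch is homotopic into $\partial Q$, and strong stable arcs with ends on $\Lambda$ are efficient. Outside a compact set, $Q$ is an interval bundle whose fibers are s-arches. An end-compression would therefore give a homotopy of an s-arch into $\partial Q$. So $\Lambda$ is essential.

Theorem \ref{t.GO} now gives item 1. It also gives item 2, since two common orbits would be joined by a strong stable arc. By item 2, a leaf of $\Wi\Lambda$ meets a local product box in at most one plaque. So it is properly embedded, and it separates the simply connected manifold $\Wi W$. Its stabilizer is the fundamental group of a leaf of $\Lambda$.
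\end{proof}

\begin{proposition}\label{p.mer}
If $N=N_0$, then the $c_i$ are meridians of the knot and $p\geq2$.
\end{proposition}

\begin{proof}
Lift the flow to the double cover of $N_0$. Closed orbits are dense in the lift of $\Lambda$, so this lift is a finite union of transitive attractors. There is only one, as the cover is connected. Fill the cover along the preimage of the meridian. The result is the double branched cover of the knot, which is $L(5,2)$ \cite[Chapter 10]{Ro}. If the $c_i$ were not meridians, this filling would have $n\geq2$, contradicting item 1 of Lemma \ref{l.fill}.

Let $Y$ be the vector field. The line bundle $T\cF^s/\RR Y$ on $N_0$ restricts on $T$ to the tangent bundle of $F^s$. It is orientable along the closed leaf $c_1$, which generates $H_1(N_0)$. Hence $F^s$ is orientable. If $p=1$, both ends of a non-closed leaf would spiral to $c_1$ in the contracting direction. The orientation of this leaf would then induce both orientations on $c_1$, which is absurd.
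\end{proof}

\section{Expanding attractors on $N_0$}\label{s.exp}

Let $N_0$ support an expanding attractor $\Lambda$, and extend the flow to $W_0$ as above. By Proposition \ref{p.mer} we have $n=p\geq2$, so Lemma \ref{l.fill} applies.

The fibration $\theta:W_0\to\RR/\ZZ$ induces $\xi:\pi_1(W_0)\to\ZZ$, with kernel $H\cong\ZZ^2$. An element $b$ with $\xi(b)=\pm1$ acts on $H$ by conjugation as $A$ or $A^{-1}$. Since $c_1$ is a meridian, $\xi(\gamma_1)=\pm1$.

\subsection{Periodic orbits}

\begin{proposition}\label{p.key}
Every closed orbit $\gamma\subset\Lambda$ satisfies $\xi(\gamma)\neq0$.
\end{proposition}

\begin{proof}
Choose a lift of $\gamma_1$ to $\Wi W_0$, and let $b$ be the deck transformation which translates it by one period. Take the strong stable line through one of its points, and let $\sigma$ be the open half which is not free. Let $\cJ$ be the set of leaves of $\Wi\Lambda$ crossing $\sigma$. Each crosses only once, so $\cJ$ is identified with a closed subset of $\sigma$.

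The element $b$ acts on $\cJ$ through the return map of $\sigma$, which has no fixed point. Orient $\sigma$ so that $bL>L$. For $L\in\cJ$, let $L^-$ be the side of $L$ containing the lower end of $\sigma$. Then $L\leq L'$ if and only if $L^-\subset L'^-$, and $b(L^-)=(bL)^-$.

Suppose that $\xi(\gamma)=0$. Since $W^u(\gamma)$ is dense, it has a lift $L_0\in\cJ$. By Lemma \ref{l.fill}, $L_0$ is fixed by a nontrivial $g\in H$. After squaring, $g$ preserves $L_0^-$. For $j\in\ZZ$ put
$$L_j=b^jL_0,\qquad g_j=b^jgb^{-j},$$
so that $g_j$ preserves $L_j^-$. The matrix $A$ has no rational eigenvector, and $A+A^{-1}=3I$. Therefore $K=\langle g_j,g_{j+1}\rangle$ is isomorphic to $\ZZ^2$ and does not depend on $j$. Writing $h\in K$ as $g_{j+1}^{\,a}g_j^{\,c}$, we obtain
\begin{equation}\label{e.nest}
h(L_j^-)=g_{j+1}^{\,a}(L_j^-)\subset L_{j+1}^-\qquad(h\in K,\ j\in\ZZ).
\end{equation}

Any $L\in\cJ$ satisfies $L_j\leq L\leq L_{j+1}$ for some $j$. Applying \eqref{e.nest} to $h$ and to $h^{-1}$ gives
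$$L_{j-1}^-\subset h(L^-)\subset L_{j+2}^-.$$
So $h(L^-)$ contains the lower end of $\sigma$ and misses the upper end. This means that $hL\in\cJ$ and $h(L^-)=(hL)^-$. Thus $K$ acts on $\cJ$, preserving the order.

By \eqref{e.nest}, the orbit of $L_0$ is bounded above by $L_1$. Its supremum is a leaf fixed by $K$. This is impossible, because leaf stabilizers are cyclic.
\end{proof}

\subsection{Global section}\label{ss.sec}

\begin{proposition}\label{p.sec}
For a suitable direction of $\rho$, the flow on $W_0$ has a global section $\Sigma=\RR^2/\ZZ^2$ which meets $\rho$ only at the origin and whose return map is homotopic to $A$.
\end{proposition}

\begin{proof}
The \emph{height} of a path is the variation along it of a lift of $\theta$. Cover $\Lambda$ by $r$ small balls centered on $\Lambda$, and form a directed graph with these balls as vertices. There is an edge for each orbit segment of $\Lambda$, of duration in $[1,2]$, going from one ball to another. Its weight is the height of the segment, extended to the centers of the two balls. The weights are bounded, and the graph is strongly connected by transitivity.

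If the balls are small enough, the shadowing lemma shows that a closed path in the graph is homotopic to a closed orbit, possibly traversed several times. By Proposition \ref{p.key}, its weight is a nonzero integer. Suppose both signs occur. By repeating closed paths many times and connecting them to a base vertex, we find loops at that vertex of weights $a>0$ and $-c<0$. Then $c$ copies of the first, followed by $a$ copies of the second, have weight zero, a contradiction. So, replacing $\theta$ by $-\theta$ if necessary, all closed paths have weight at least $1$.

A path with $e$ edges decomposes into at least $e/r-1$ closed paths and at most $r$ further edges. Hence the height tends to $+\infty$ along every forward orbit of $\Lambda$. Direct $\rho$ so that $\xi(\rho)=1$. Every remaining orbit is forward asymptotic to an orbit of $\Lambda$, so Theorem \ref{t.Fu} applies.

The resulting fiber $\Sigma$ has fundamental group $H$ and meets $\rho$ once. It is a torus, and the return map induces $A$ or $A^{-1}$ on $H$. These matrices are conjugate by $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, so suitable coordinates on $\Sigma$ give $A$.
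\end{proof}

\subsection{Coordinates for the return map}\label{ss.ret}

Let $\Phi:\RR^2\to\RR^2$ be the lift of the return map fixing $0$. Let $\Gamma$ be the lift of $\Lambda\cap\Sigma$, and let $\Omega=\{x:\Phi^{-j}x\to0\}$. The components of $\RR^2\setminus\Gamma$ are the distinct translates $\Omega+m$, $m\in\ZZ^2$. By Lemma \ref{l.fill}, the leaves of $\Gamma$ are properly embedded lines, and each meets a stable leaf of $\Phi$ at most once.

Put $\lambda=(3+\sqrt5)/2$. Fix nonzero linear forms $u,s$ with $u\circ A=\lambda u$ and $s\circ A=\lambda^{-1}s$. Note that $s$ is injective on $\ZZ^2$. Since $\Phi^{\pm1}-A^{\pm1}$ is bounded, the limits
$$U=\lim_{j\to\infty}\lambda^{-j}u\circ\Phi^j,\qquad S=\lim_{j\to\infty}\lambda^{-j}s\circ\Phi^{-j}$$
are uniform. The functions $U-u$ and $S-s$ are continuous and $\ZZ^2$-periodic, so $(U,S)$ is a proper map. Moreover,
$$U\circ\Phi=\lambda U,\qquad S\circ\Phi=\lambda^{-1}S.$$
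From the definitions, $U$ is constant on stable leaves, $S$ is constant on leaves of $\Gamma$, and $S=s(m)$ on $\Omega+m$.

\begin{lemma}\label{l.U}
The function $U$ maps each leaf of $\Gamma$ homeomorphically onto $\RR$.
\end{lemma}

\begin{proof}
It is proper on the leaf, so we only need injectivity. A non-injective continuous function on a line admits disjoint bounded open arcs $J,J'$ with $U(J)\subset U(J')$. This configuration slides along stable leaves to all nearby leaves of $\Gamma$. By density of periodic points, we may assume that $J$ contains a point $q$ fixed by $\Phi^j+m$, for some $j>0$ and $m\in\ZZ^2$.

Take $x\in J'$ with $U(x)=U(q)$. The iterates of $x$ under $\Phi^j+m$ stay in the compact fiber of $(U,S)$ through $q$. They also leave every compact part of the unstable leaf of $q$. This contradicts the properness of that leaf.
\end{proof}

Thus a leaf $l$ stays within a uniform distance of the straight line $s=S(l)$, and runs from one end of it to the other. It has an upper side, containing the points with $s$ large, and a lower side. The map $\Phi$ respects upper and lower sides.

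\begin{lemma}\label{l.strip}
\begin{enumerate}
\item The set $\Omega$ is the open strip between a lower leaf $l_-$ and an upper leaf $l_+$. We have $S>0$ above $l_+$ and $S<0$ below $l_-$.
\item The set $S^{-1}(c)$ is $\overline\Omega+m$ if $c=s(m)$ with $m\in\ZZ^2$. Otherwise it is a single leaf of $\Gamma$.
\item The set $\overline\Omega\cap\{U=c\}$ is an arc from $l_-$ to $l_+$. It is an s-arch if $c\neq0$. If $c=0$, it is the closure of two free separatrices which meet at the origin.
\end{enumerate}
\end{lemma}

\begin{proof}
There is a constant $C$ such that $S(x)-S(l)\geq-C$ whenever $x$ is above a leaf $l$. Applying this to $\Phi^{-j}x$ and $\Phi^{-j}l$ multiplies the left side by $\lambda^j$. Hence $S(x)\geq S(l)$. Likewise $S(x)\leq S(l)$ when $x$ is below $l$. So $S$ is constant on the strip between two leaves on which it takes the same value.

Such a strip misses $\Gamma$. Indeed, $\gamma_1$ crosses $\Sigma$ once, so $W^u(\gamma_1)\cap\Sigma$ is a single leaf, dense in $\Lambda\cap\Sigma$. An open set meeting $\Gamma$ therefore meets two different integer translates of one leaf, and $S$ takes different values on these.

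It follows that at most two leaves share a value of $S$, and that two such leaves bound a translate of $\Omega$. Conversely, an s-arch in $\Omega$ ends on two distinct leaves $l_\pm$, both with $S=0$. As $S$ is onto, items 1 and 2 follow.

Each point of $l_\pm$ is the end of exactly one s-arch or free separatrix in $\Omega$, and these fill $\Omega\setminus\{0\}$. Since $\Omega$ projects injectively to $\Sigma$, a free separatrix in $\Omega$ is $\Phi$-periodic, so $U=0$ on it. An s-arch joins $l_-$ to $l_+$. With Lemma \ref{l.U}, this proves item 3 for $c\neq0$. Finally, the point of $l_\pm$ where $U=0$ is fixed by $\Phi$. The stable arc entering $\Omega$ from it is invariant, so it is not an s-arch. It is a free separatrix, and its other end tends to the source $0$.
\end{proof}

\begin{lemma}\label{l.V}
There is a function $V$ with $V\circ\Phi=\lambda V$ and $V=\pm\infty$ on $l_\pm$ such that
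$$(U,V):\overline\Omega\longrightarrow\RR\times[-\infty,+\infty]$$
is a homeomorphism.
\end{lemma}

\begin{proof}
For $x\in\overline\Omega$, let $d_\pm(x)$ be the distance from $x$ to $l_\pm$ along the stable leaf of $x$. Put $d_\pm(x)=\infty$ if $x=0$ or if this leaf misses $l_\pm$. The functions $w_\pm=\max(0,1-d_\pm)$ are continuous, because compact pieces of stable leaves vary continuously. Set
$$G_\pm=\sum_{j\in\ZZ}\lambda^j\,w_\pm\circ\Phi^{-j},\qquad V=G_+-G_-.$$
Clearly $G_\pm\circ\Phi=\lambda G_\pm$.

The sum over $j\leq0$ converges uniformly. Near a point outside $l_+$, only finitely many terms of $G_+$ with $j>0$ are nonzero, since $\Phi$ contracts stable arcs. On $l_+$ the $j$-th term equals $\lambda^j$. So $G_+$ is a continuous map to $[0,\infty]$, infinite exactly on $l_+$.

Going up a level arc of $U$, the function $G_+$ is non-decreasing. It is strictly increasing where $d_+<\infty$, because forward iteration makes $d_+<1$. The symmetric statements hold for $G_-$. Every point except $0$ has $d_+$ or $d_-$ finite, so $V$ increases strictly from $-\infty$ to $+\infty$ along each level arc. Thus $(U,V)$ is a continuous bijection. It is proper because $U$ is proper on $\overline\Omega$.
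\end{proof}

We call any such pair $(U,V)$, for any coordinates on $\Sigma$ as in Proposition \ref{p.sec}, a \emph{chart}. The space of orbits outside $\Lambda\cup\rho$ is both $T$ and $(\Omega\setminus\{0\})/\Phi$. So a chart identifies $T$ with $(\RR^2\setminus\{0\})/(x\sim\lambda x)$, and $F^s$ with the foliation by vertical lines and half-lines.

\begin{remark}\label{r.sign}
If $(U,V)$ is a chart, so are $(-U,-V)$ and $(\sqrt\lambda\,U,-V)$. To see this, change coordinates on $\Sigma$ by $-I$ or by $R=\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$. Both commute with $A=R^2$, and $u\circ R=\sqrt\lambda\,u$, $s\circ R=-s/\sqrt\lambda$. Hence the signs of the two coordinates can be chosen independently.
\end{remark}

\subsection{End of the proof of Theorem \ref{t.exp}}

\begin{proposition}\label{p.ext}
Consider two flows on $N_0$ with expanding attractors, each with a chart. Let $h_0$ be a homeomorphism of $\RR^2\setminus\{0\}$ which commutes with multiplication by $\lambda$, preserves the first coordinate, and is increasing along vertical leaves. Then the homeomorphism $h$ of the boundary tori defined by $h_0$ extends to an equivalence of the two flows.
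\end{proposition}

\begin{proof}
Primes refer to the second flow. Since $|h_0(x)|/|x|$ is bounded away from $0$ and $\infty$, the map $h_0$ extends to a homeomorphism of $\RR\times[-\infty,\infty]$ fixing the origin and both boundary lines. Through the charts it gives $\Psi:\overline\Omega\to\overline{\Omega'}$.

Extend $\Psi$ to the strips $\overline\Omega+m$ by translation. Send any other point $x$ to the unique point $x'$ with $(U',S')(x')=(U,S)(x)$; it exists by Lemmas \ref{l.U} and \ref{l.strip}. We obtain a bijection $\Psi$ of $\RR^2$ which commutes with $\ZZ^2$, conjugates $\Phi$ to $\Phi'$, and satisfies $(U',S')\circ\Psi=(U,S)$.

In particular $\Psi$ is at bounded distance from the identity. To prove it continuous, it suffices to show that $x_i\to x$ and $\Psi x_i\to y$ imply $y=\Psi x$. The points $y$ and $\Psi x$ have the same $(U',S')$, which settles the matter unless $x$ lies in one of the closed strips, say $\overline\Omega$. If infinitely many $x_i$ lie in $\overline\Omega$, we use continuity there. Otherwise we may assume that all $x_i$ lie on one side of $\overline\Omega$, say above. Then the $\Psi x_i$ lie above $\overline{\Omega'}$. Hence $x\in l_+$ and $y\in l'_+$, and Lemma \ref{l.U} gives $y=\Psi x$.

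So $\Psi$ descends to a topological conjugacy of the return maps, and suspends to an equivalence of the flows on $W_0$. In flow coordinates $T\times\RR$ on $W_0\setminus(\Lambda\cup\rho)$, this equivalence has the form $(x,t)\mapsto(h(x),\tau_x(t))$. Choose $t_0>0$ with $\tau_x(t_0)>0$ for all $x$, and replace $\tau_x$ on $[0,t_0]$ by $t\mapsto t\,\tau_x(t_0)/t_0$. The result is an equivalence on $N_0=\Lambda\cup(T\times[0,\infty))$ which extends $h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.exp}]
Apply Proposition \ref{p.ext} to the given flow and the DA flow, with $h_0$ the identity.
\end{proof}

\section{Non-transitive Anosov flows}

Let $M$ be glued from two copies of $N_0$, and let $X$ be a non-transitive Anosov flow on $M$. Both pieces are hyperbolic, so every incompressible torus in $M$ is isotopic to the gluing torus $T$. By Theorem \ref{t.Br}, after an isotopy, $T$ is transverse to $X$ and each piece contains exactly one basic set.

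Name the pieces $N_\pm$ so that the flow goes from $N_-$ to $N_+$. The basic set in each piece is its maximal invariant set. It is an expanding attractor of $X$ in $N_+$, and of the reversed flow in $N_-$. The weak stable and unstable foliations of $X$ trace transverse foliations $F^s$ and $F^u$ on $T$.

\subsection{Lifting the two charts}

Charts for the two pieces lift to universal coverings
$$(U_\pm,V_\pm):\Wi T\longrightarrow\RR^2\setminus\{0\}.$$
The leaves of $\Wi F^s$ are the components of the level sets of $U_+$, and those with $U_+=0$ cover the closed leaves. The same holds for $\Wi F^u$ and $U_-$.

Each chart gives a basis $\mu_\pm,\eta_\pm$ of $\pi_1(T)$. Here $\mu_\pm$ is the class of the closed leaves, signed so that it multiplies the chart by $\lambda$. It is a meridian of $N_\pm$, by Proposition \ref{p.mer}. The element $\eta_\pm$ generates the deck group of the chart. It is a longitude of $N_\pm$, since it is homotopic into the global section.

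\begin{lemma}\label{l.glue}
We have $\mu_+=\mu_-$. The function $U_-$ maps each leaf of $\Wi F^s$ homeomorphically onto $\RR$ if $U_+\neq0$ on the leaf, and onto $(0,\infty)$ or $(-\infty,0)$ if $U_+=0$.
\end{lemma}

\begin{proof}
By transversality, $U_-$ is locally injective, hence strictly monotone, along each leaf of $\Wi F^s$. There is an integer $e$ with $U_-\circ\mu_+=\lambda^eU_-$.

A leaf with $U_+=0$ is invariant under $\mu_+$. Strict monotonicity forces $e\neq0$ and forbids a zero of $U_-$ on this leaf. So the image of the leaf is $(0,\infty)$ or $(-\infty,0)$. It also follows that the closed leaves of $F^s$ and $F^u$ are disjoint. They are therefore parallel, and $\mu_+=\mu_-^e$ with $e=\pm1$.

Now take a leaf with $U_+=a\neq0$, and let $x_j^\pm$ be its points with $V_+=\pm\lambda^j$. The points $\mu_+^{-j}x_j^\pm$ have coordinates $(\lambda^{-j}a,\pm1)$, and converge as $j\to\infty$ to points where $U_+=0$. Hence $\lambda^{-ej}U_-(x_j^\pm)$ has a nonzero limit. If $e=-1$, then $U_-$ tends to $0$ at both ends of the leaf, contradicting strict monotonicity. So $e=1$, and $|U_-|$ tends to infinity at both ends.
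\end{proof}

Write $\mu=\mu_\pm$. Take $\eta_+$ counterclockwise in the chart $(U_+,V_+)$, and choose the sign of $\eta_-$ so that $\eta_+=\eta_-\mu^k$ for some $k\in\ZZ$. Reversing $V_+$ by Remark \ref{r.sign} changes $k$ to $-k$, so we may assume $k\geq0$. By Mayer--Vietoris, $H_1(M)\cong\ZZ/k\ZZ$. Thus $k$ depends only on $M$. The action of $\pi_1(T)$ on the pair $(U_+,U_-)$ is
\begin{equation}\label{e.hol}
(U_+,U_-)\circ\mu=(\lambda U_+,\lambda U_-),\qquad (U_+,U_-)\circ\eta_+=(U_+,\lambda^kU_-).
\end{equation}

Since $\Wi T$ is connected, $U_-$ varies with $V_+$ in the same direction on all leaves of $\Wi F^s$, and symmetrically for $U_+$ and $V_-$. By Remark \ref{r.sign}, we can choose the chart of $N_-$ so that:
\begin{itemize}
\item[$(*)$] $U_-$ increases with $V_+$ along $\Wi F^s$, and $U_+$ increases with $V_-$ along $\Wi F^u$.
\end{itemize}
On a leaf with $U_+=0$, the element $\mu$ multiplies both $U_-$ and $V_+$ by $\lambda$, so $(*)$ implies that they have the same sign.

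\subsection{End of the proof of Theorems \ref{t.ano} and \ref{t.gen}}

\begin{proof}[Proof of Theorem \ref{t.gen}]
Item 2 is the equality $\mu_+=\mu_-$ of Lemma \ref{l.glue}.

For item 1, let $X'$ be a second non-transitive Anosov flow on $M$, with charts normalized in the same way. It has the same integer $k$. Lift the identity of $\RR^2\setminus\{0\}$, through the charts of $N_+$ and $N'_+$, to a homeomorphism $\iota:\Wi T\to\Wi T'$. It takes stable leaves to stable leaves, and conjugates $\mu,\eta_+$ to $\mu',\eta'_+$.

For $x\in\Wi T$, define $\Wi h(x)$ to be the point on the stable leaf of $\iota(x)$ at which $U'_-=U_-(x)$. By Lemma \ref{l.glue} and the normalization, this point exists and is unique. Strict monotonicity along the leaves shows that $\Wi h$ is a homeomorphism. By construction,
$$U'_+\circ\Wi h=U_+,\qquad U'_-\circ\Wi h=U_-.$$
By \eqref{e.hol} and uniqueness, $\Wi h$ conjugates $\mu,\eta_+$ to $\mu',\eta'_+$, and hence also $\eta_-$ to $\eta'_-$. So it descends to a homeomorphism $h:T\to T'$.

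In the charts of either side, $\Wi h$ also descends to a homeomorphism of $\RR^2\setminus\{0\}$ which commutes with $\lambda$ and preserves the first coordinate. By $(*)$, this homeomorphism is increasing along vertical leaves. Proposition \ref{p.ext} extends $h$ to equivalences $N_+\to N'_+$ and $N_-\to N'_-$. They agree on $T$, so together they form an equivalence between $X$ and $X'$.
\end{proof}

Taking $M=M_0$ and $X'$ the Franks--Williams flow proves Theorem \ref{t.ano}.

\end{document}
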